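\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Darboux--Weinstein theorem for shifted Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a normal form for an $n$-shifted Poisson structure on the formal neighborhood of a point of a derived Artin stack, for every integer $n$. The structure is built from a constant non-degenerate part and a transverse part, coupled by one function that solves a Hamilton--Jacobi equation. The normal form converges when the structure does. We deduce that Weinstein's splitting theorem holds for derived schemes exactly when $n\geq 0$. For each $n<0$, we also construct shifted Poisson derived schemes with no symplectic leaf, or with no transversal, through a given point.
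\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{Background}
The local theory of Poisson manifolds rests on Weinstein's splitting theorem (\cite{Wei}). Near any point, there are coordinates in which the Poisson bivector is
\[\sum_i \partial_{q_i}\wedge\partial_{p_i}+\sum_{a<b}\theta_{ab}(z)\,\partial_{z_a}\wedge\partial_{z_b},\qquad \theta_{ab}(0)=0.\]
So the manifold is locally the product of a symplectic leaf and of a transversal whose Poisson structure vanishes at the point. Without the variables $z$, this is Darboux's theorem. A formal version for Poisson schemes is a basic tool in the study of symplectic singularities (\cite{Kal}).

Derived moduli stacks carry shifted versions of symplectic structures (\cite{PTVV}) and of Poisson structures (\cite{CPTVV,Pri}). In negative shifts, the symplectic ones have local models by the work of Brav--Bussi--Joyce and Bouaziz--Grojnowski (\cite{BBJ,BG}), and Joyce--Safronov (\cite{JS}) have given local models for their Lagrangians. It is natural to ask whether a degenerate shifted Poisson structure splits as in Weinstein's theorem, and what its local model is if it does not. To our knowledge, neither question has been answered. The classical proof straightens a pair of Hamiltonian vector fields. It does not carry over, because coordinates need not be cocycles and the Jacobi identity holds only up to higher brackets.

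We answer both questions on formal neighborhoods. There, an $n$-shifted Poisson structure and the differential are encoded together in a power series $\Pi$ in graded coordinates and their momenta. Its quadratic part is a constant bivector $\pi_0$. We write the coordinates as $(u,z)$ and the momenta as $(\upsilon,\zeta)$, in such a way that $\pi_0$ is a non-degenerate quadratic form in $\upsilon$ alone.

\begin{thmintro}[\ref{thm:main}]\label{intro:main}
Let $X$ be a derived Artin stack locally of finite presentation with an $n$-shifted Poisson structure, and let $x$ be a rational point. On the formal neighborhood of $x$, the structure is equivalent to
\[\pi_0(\upsilon+H_u)+\Theta(z,\zeta+H_z).\]
Here $\Theta(z,\zeta)$ and $H(u,z)$ are series of order at least $3$ and of degrees $n+2$ and $n+1$, the symbols $H_u,H_z$ denote the partial derivatives of $H$ with suitable signs, and
\[\{\Theta,\Theta\}=0,\qquad \pi_0(H_u)+\Theta(z,H_z)=0.\]
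Every such pair defines an $n$-shifted Poisson structure on a formal neighborhood. The series $\Theta$ is unique up to a canonical transformation of the variables $(z,\zeta)$.
\end{thmintro}

\subsection*{Strategy}
We regard an $n$-shifted Poisson structure as a Lagrangian in an $(n+1)$-shifted symplectic thickening. The equivalence of these two notions was conjectured by Calaque (\cite[Conjecture 3.4]{Cal}) and proved by Tomi\'c (\cite{Tom}). At a point, the thickening is the completed shifted cotangent bundle with the differential $\{\Pi,-\}$, and the Lagrangian is the zero section. The Poisson germ may fail to split, but its thickening always does.

\begin{thmintro}[\ref{thm:split} and \ref{prop:unique}]\label{intro:split}
A canonical transformation with identity linear part takes $\Pi$ to $\pi_0(\upsilon)+\Theta(z,\zeta)$. The second summand is unique up to a formal canonical transformation.
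\end{thmintro}

This transformation moves the zero section to another Lagrangian with the same tangent space. That Lagrangian is a graph, and $H$ is its generating function. Theorem \ref{intro:main} follows by translating the graph back to the zero section. The existence proof uses only flows and the implicit function theorem, so it also applies to convergent series.

\subsection*{Other things contained in this paper}
The normal form tells us when Weinstein's theorem survives. Call a non-zero monomial in $(u,z)$ \emph{mixed} if it has order at least $3$ and contains a variable of each kind.

\begin{thmintro}[\ref{thm:criterion} and \ref{cor:schemes}]
If there is no mixed monomial of degree $n+1$, then every Poisson germ with constant bivector $\pi_0$ splits. The converse holds when $\pi_0$ is hyperbolic, which is automatic unless $n\equiv2\pmod 4$. In particular, for $n\geq0$, every $n$-shifted Poisson derived scheme splits formally at each rational point, with a unique transverse factor.
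\end{thmintro}

In negative shifts, even the two factors of a splitting can be missing.

\begin{thmintro}[\ref{thm:examples}]
For each $n<0$, there are three pointed $n$-shifted Poisson affine derived schemes of finite presentation with the following properties. The first has no transversal. The second has no leaf. The third has both, but does not split. For $n=-1$, all three are quasi-smooth.
\end{thmintro}

\subsection*{Relation with other work}
The closest earlier result is the theorem of Joyce--Safronov (\cite{JS}). It describes a Lagrangian in a negatively shifted symplectic derived scheme by a superpotential subject to a master equation, and our $H$ plays the part of that superpotential. Their theorem does not apply to a general Poisson structure, even of negative shift, because the thickening can have coordinates of positive degree. On the other hand, the models of \cite{BBJ,JS} are algebraic, while ours are formal or analytic. We make no claim for the Zariski or \'etale topology.

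The formal case of Theorem \ref{intro:split} is a symplectic form of the decomposition of a homotopy algebra into a minimal and a contractible part; see Kontsevich (\cite{Kon}) and, in the cyclic setting, Kajiura (\cite{Kaj}). Our proof combines Moser's argument with the method of Euler-like vector fields of Bursztyn--Lima--Meinrenken (\cite{BLM}). Homotopy Poisson structures appear as functions on a shifted cotangent bundle in \cite{CF}, and Voronov (\cite{Vor}) studies their morphisms through Hamilton--Jacobi equations.

\section{Preliminaries}
We work over a field $k$ of characteristic zero and fix an integer $n$. Gradings are cohomological, and commutativity is understood with the Koszul sign rule.

\subsection{Polyvectors}
Let $W$ be a finite-dimensional graded vector space with homogeneous basis $(x^a)$. To each $x^a$ we attach a momentum $\xi_a$ of degree $n+1-|x^a|$. Let $P$ be the graded algebra whose elements of degree $d$ are the formal series in $(x,\xi)$ with all monomials of degree $d$. The \defterm{order} of a monomial is its number of factors, and its \defterm{weight} is its number of momenta. We set
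\[\fm=(x,\xi),\qquad J=(\xi),\qquad A=P/J,\]
and we identify $A$ with the subalgebra of weight zero. The Schouten bracket $\{-,-\}$ on $P$ has degree $-n-1$. It is the Poisson bracket of the constant symplectic form $\omega$ for which $\xi_a$ is conjugate to $x^a$.

A \defterm{canonical transformation} is a continuous isomorphism between such graded algebras that preserves $\fm$ and the bracket. Its \defterm{linear part} is the induced map on $\fm/\fm^2$.

When $k=\mathbb C$, we may use throughout the series that converge near the origin in the even variables. We refer to this as the \defterm{convergent case}. In both cases, we use the following standard facts.
\begin{itemize}
\item The implicit function theorem and the Poincar\'e lemma hold.
\item A homogeneous symplectic form can be made constant by a change of coordinates with identity linear part.
\item A time-dependent vector field of degree zero with coefficients in $\fm^2$ has a flow from time $0$ to time $1$, with identity linear part. In the formal case, our vector fields have Taylor coefficients polynomial in time, and the flow is computed order by order.
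\end{itemize}
In the formal case, a canonical transformation with identity linear part has the form $\exp(\ad g)$, with $g$ of degree $n+1$ and order at least $3$. Indeed, its logarithm is a symplectic vector field, which is Hamiltonian by the Poincar\'e lemma.

\subsection{Poisson germs}
\begin{defn}
A \defterm{Poisson germ} on $W$ is an element $\Pi\in J$ of degree $n+2$ such that
\[\{\Pi,\Pi\}=0,\qquad \Pi\equiv\pi_0 \pmod{\fm^3},\]
where $\pi_0$ is a quadratic form in the momenta. An \defterm{equivalence} of Poisson germs is a canonical transformation that preserves $J$ and takes one germ to the other.
\end{defn}

Since $\{J,J\}\subset J$, the derivation $D=\{\Pi,-\}$ induces a differential $Q$ on $A$. It is the weight one part of $\Pi$, viewed as a vector field, and it has no linear term.

Put $\delta=\{\pi_0,-\}$. Let $Z\subset W$ be the kernel of $\delta|_W$, and choose a graded complement $U$. We take bases $(u^a)$ of $U$ and $(z^i)$ of $Z$, with momenta $(\upsilon_a)$ and $(\zeta_i)$. Then $\pi_0$ is a non-degenerate quadratic form in $\upsilon$. The algebras of series in $(u,\upsilon)$ and in $(z,\zeta)$ are denoted by $P_U$ and $P_Z$.

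The differential $\delta$ maps $U$ isomorphically onto the span of the $\upsilon_a$, and it kills $\upsilon$, $z$ and $\zeta$. So it is the de Rham differential in the variables $u$, and
\begin{equation}\label{eq:acyclic}
\ker\delta=P_Z\oplus\operatorname{im}\delta.
\end{equation}

We call $\pi_0$ \defterm{hyperbolic} if $U$ has a basis $(q_i,p_i)$ in which $\pi_0=\sum_i\upsilon_{q_i}\upsilon_{p_i}$. In that case $|q_i|+|p_i|=n$. Such a basis exists unless $n\equiv 2\pmod 4$. Indeed, the only graded piece of $U$ paired with itself has degree $n/2$, and this pairing is alternating when $n/2$ is even.

\begin{defn}
A Poisson germ \defterm{splits} if it is equivalent to $\Pi_U+\Pi_Z$, where $\Pi_U\in P_U$ is a Poisson germ with quadratic part $\pi_0$ and $\Pi_Z\in P_Z$ is a Poisson germ with zero quadratic part.
\end{defn}

\subsection{Formal neighborhoods}\label{sec:formal}
Let $X$ be a derived Artin stack locally of finite presentation, $x\in X(k)$, and $W=H^*(\mathbb L_{X,x})$. The formal neighborhood $X^\wedge_x$ has a minimal model $(A,Q)$, the completed Chevalley--Eilenberg algebra of its minimal tangent $L_\infty$-algebra. Pointed morphisms of formal neighborhoods are represented by continuous dg algebra maps of minimal models, and equivalences are represented by isomorphisms. If $X$ is a derived scheme, then $W$ lies in degrees at most $0$.

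By the definition in \cite[Section 3]{CPTVV}, an $n$-shifted Poisson structure on $X$ restricts to the fiber of $X\to X_{\mathrm{dR}}$ over $x$, which is $X^\wedge_x$. For Poisson structures on formal prestacks such as $X^\wedge_x$, see \cite[Section 3.2]{Tom}. The restriction is given by elements $\pi_j\in P$ of weight $j\geq2$ and degree $n+2$ such that
\[\Pi=Q+\pi_2+\pi_3+\cdots\]
satisfies $\{\Pi,\Pi\}=0$. Two such structures are homotopic if and only if they differ by $\exp(\ad g)$, for some $g\in J^2$ of degree $n+1$.

These gauge transformations, together with the cotangent lifts of automorphisms of $A$, generate all canonical transformations preserving $J$. To see this, use a cotangent lift to make such a transformation the identity on $A$. It is then the identity on $J/J^2$, which is the module of derivations of $A$. So its logarithm raises the weight, and has a Hamiltonian in $J^2$.

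Thus equivalence classes of $n$-shifted Poisson formal neighborhoods are equivalence classes of Poisson germs. Products correspond to sums of germs in separate variables. Conversely, suppose that $W$ lies in degrees at most $0$ and that $\Pi$ is a polynomial. Then $\Pi$ defines an $n$-shifted Poisson structure on the affine derived scheme $\Spec(\Sym W,Q)$ (\cite{Mel}), whose germ at the origin is $\Pi$.

\section{The Lagrangian thickening}
Fix a Poisson germ $\Pi$. Its thickening is the dg algebra $(P,D)$ with the form $\omega$. As $D$ is Hamiltonian, the Lie derivative $L_D\omega$ vanishes. The ideal $J$ plays no role in this section.

\subsection{Splitting the differential}
Put $v^a=Du^a$. The linear part of $v^a$ is $\delta u^a$, so $(u,v,z,\zeta)$ is a coordinate system.

\begin{lm}\label{lm:euler}
There are coordinates $(u,v,y)$, with $y\equiv(z,\zeta)\pmod{\fm^2}$, in which
\[D=\sum_a v^a\frac{\partial}{\partial u^a}+D_Y.\]
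Here $D_Y$ is a vector field in the variables $y$ alone, with coefficients in $\fm^2$.
\end{lm}
\begin{proof}
Write $w=(z,\zeta)$. In the coordinates $(u,v,w)$, define
\[h=\sum_a u^a\frac{\partial}{\partial v^a},\qquad \calE=Dh+hD.\]
The vector field $\calE$ has degree zero and commutes with $D$. We have $\calE u^a=u^a$ and $\calE v^a=v^a$. Since $\delta w^i=0$, the function $Dw^i$ lies in $\fm^2$. So $b^i=\calE w^i=hDw^i$ lies in $(u)\fm$. If $E$ denotes the Euler vector field of the variables $(u,v)$, then
\[\calE=E+\sum_i b^i\frac{\partial}{\partial w^i}.\]

We linearize $\calE$ as in \cite{BLM}. Set
\[\calE_t=E+\sum_i b^i(tu,tv,w)\frac{\partial}{\partial w^i},\qquad R_t=t^{-1}(\calE_t-E).\]
The field $R_t$ is regular at $t=0$, has coefficients in $\fm^2$, and kills $u$ and $v$. From $t\,\frac{d}{dt}\calE_t=[E,\calE_t]$ we obtain
\[\frac{d}{dt}\calE_t+[R_t,\calE_t]=0.\]
So the flow of $R_t$ conjugates $\calE_1=\calE$ to $\calE_0=E$. It gives coordinates $(u,v,y)$ with $y\equiv w\pmod{\fm^2}$ and $\calE y^i=0$.

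Now $\calE Dy^i=D\calE y^i=0$, so $Dy^i$ is a function of $y$ alone. Its linear part is $\delta w^i=0$.
\end{proof}

\subsection{Splitting the symplectic form}
\begin{thm}\label{thm:split}
In the formal case and in the convergent case, there is a canonical transformation $\varphi$ with identity linear part such that
\[\varphi(\Pi)=\pi_0+\Theta,\]
where $\Theta\in P_Z$ has order at least $3$ and $\{\Theta,\Theta\}=0$.
\end{thm}
\begin{proof}
We use the coordinates of Lemma \ref{lm:euler}. Let $m_t$ be the scaling $(u,v,y)\mapsto(tu,tv,y)$, whose generator is $\calE$. It preserves $D$.

Put $\omega_Y=m_0^*\omega$. This is a closed $D$-invariant form in the variables $y$. At the origin, the $(u,v)$-directions are orthogonal to the $y$-directions. Let $\omega_U$ be the constant form in $du,dv$ given by the first block of $\omega$ at the origin. The linear part $\sum v^a\partial/\partial u^a$ of $D$ preserves the value of $\omega$ at the origin, hence it preserves $\omega_U$. So does $D_Y$. Therefore
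\[\gamma=\omega-\omega_U-\omega_Y\]
is closed and $D$-invariant, vanishes at the origin, and satisfies $m_0^*\gamma=0$. Define
\[\alpha=\int_0^1 m_t^*(\iota_{\calE}\gamma)\,\frac{dt}{t}.\]
Then $d\alpha=\gamma$, and the coefficients of $\alpha$ lie in $\fm^2$. Moreover $L_D\alpha=0$, because $D$ commutes with $\calE$ and with $m_t$.

The forms $\omega_t=\omega_U+\omega_Y+t\gamma$ agree at the origin, so they are all symplectic. Define $S_t$ by
\[\iota_{S_t}\omega_t=-\alpha.\]
This vector field has degree zero and coefficients in $\fm^2$. Applying $L_D$ to its defining equation gives $\iota_{[D,S_t]}\omega_t=0$, so $S_t$ commutes with $D$. Also $L_{S_t}\omega_t+\frac{d}{dt}\omega_t=0$. Hence the flow of $S_t$ preserves $D$ and pulls $\omega$ back to $\omega_U+\omega_Y$. After this change of coordinates, $D$ keeps the form given in Lemma \ref{lm:euler}, and $\omega=\omega_U+\omega_Y$.

Finally, make $\omega_Y$ constant by a change of the variables $y$ with identity linear part. Replace the $v^a$ by those constant linear combinations of them whose linear parts are the $\upsilon_a$. We get a new system of canonical coordinates $(u,\upsilon,z,\zeta)$ with the same linear parts as the original one. In this system $Du=\delta u$ and $D\upsilon=0$. So $\Pi-\pi_0$ has zero bracket with $u$ and $\upsilon$, and is a series $\Theta$ in $(z,\zeta)$. It has order at least $3$, and $\{\Pi,\Pi\}=0$ becomes $\{\Theta,\Theta\}=0$.
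\end{proof}

\subsection{Uniqueness}
\begin{prop}\label{prop:unique}
Let $\Theta,\Theta'\in P_Z$ have degree $n+2$, order at least $3$, and zero bracket with themselves. Suppose that a formal canonical transformation $\varphi$ of $P$ takes $\pi_0+\Theta$ to $\pi_0+\Theta'$. Then a formal canonical transformation of $P_Z$ takes $\Theta$ to $\Theta'$.
\end{prop}
\begin{proof}
Put $S=\pi_0+\Theta$. We are free to compose $\varphi$ on the left with a canonical transformation of $P_Z$, changing $\Theta'$ accordingly. We may also compose it on the right with $\exp(-\ad\{S,f\})$ for $f$ of degree $n$, whenever this exponential is defined. Such a transformation fixes $S$, because $\{S,\{S,f\}\}=0$.

We first remove the linear part of $\varphi$. It preserves $\pi_0$, so it commutes with $\delta$ and preserves the flag
\[\langle\upsilon\rangle\subset\langle\upsilon,z,\zeta\rangle\subset\fm/\fm^2.\]
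Its action on the graded pieces of this flag defines a linear canonical transformation of $P_Z$ and one of $P_U$ fixing $\pi_0$. Composing on the left with their inverses, we may assume that this action is trivial. The linear part is then $\exp(\ad g_2)$, where $g_2$ is a quadratic form in $(\upsilon,z,\zeta)$ lying in the ideal $(\upsilon)$. By \eqref{eq:acyclic}, $g_2=\delta f$ with $f$ quadratic. The derivation $\ad\{S,f\}$ has nilpotent linear part $\ad g_2$, so its exponential is defined. Composing on the right with $\exp(-\ad\{S,f\})$ makes the linear part of $\varphi$ the identity.

Now suppose that $\varphi=\exp(\ad g)$ with $g$ of order at least $r\geq3$, and let $g_r$ be its part of order $r$. In order $r$, the equation $\varphi(S)=\pi_0+\Theta'$ reads
\[\{g_r,\pi_0\}=\Theta'_r-\Theta_r.\]
The left side is in $\operatorname{im}\delta$ and the right side is in $P_Z$, so both vanish. By \eqref{eq:acyclic}, $g_r=c+\delta f$, where $c\in P_Z$ and $f$ have order $r$. Replace $\varphi$ by
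\[\exp(-\ad c)\circ\varphi\circ\exp(-\ad\{S,f\})\]
and $\Theta'$ by $\exp(-\ad c)\Theta'$. This increases $r$. The successive transformations of $P_Z$ converge $\fm$-adically, and their product takes the original $\Theta'$ to $\Theta$.
\end{proof}

\section{Darboux--Weinstein theorem for shifted Poisson structures}
\subsection{Generating functions}
Let $H\in A$ have degree $n+1$ and order at least $3$. We write $H_{x^a}=\{H,\xi_a\}$, which is $\partial H/\partial x^a$ up to sign. The canonical transformation $\tau_H=\exp(\ad H)$ is given by
\[\tau_H(x^a)=x^a,\qquad\tau_H(\xi_a)=\xi_a+H_{x^a}.\]

\begin{lm}\label{lm:graph}
Let $\varphi$ be a canonical transformation with identity linear part. Then $\tau_H\circ\varphi$ preserves $J$ for some $H$ as above.
\end{lm}
\begin{proof}
The ideal $I=\varphi(J)$ has generators whose linear parts are the $\xi_a$. By the implicit function theorem, it is generated by elements $\xi_a-\beta_a$, with $\beta_a\in A$ of order at least $2$. Since $\{I,I\}\subset I$, the bracket of two of these generators lies in $I\cap A=0$. This says that the one-form with components $\beta_a$ is closed. By the Poincar\'e lemma, $\beta_a=H_{x^a}$ for some $H$ of degree $n+1$ and order at least $3$. Then $\tau_H(\xi_a-\beta_a)=\xi_a$, so $\tau_H(I)=J$.
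\end{proof}

\subsection{The normal form}
In view of Section \ref{sec:formal}, the next statement contains Theorem \ref{intro:main}.

\begin{thm}\label{thm:main}
In the formal case and in the convergent case, every Poisson germ with quadratic part $\pi_0$ is equivalent to
\[\Pi_{\Theta,H}=\tau_H(\pi_0+\Theta)=\pi_0(\upsilon+H_u)+\Theta(z,\zeta+H_z).\]
Here $\Theta\in P_Z$ has degree $n+2$, $H\in A$ has degree $n+1$, both have order at least $3$, and
\begin{equation}\label{eq:HJ}
\{\Theta,\Theta\}=0,\qquad\pi_0(H_u)+\Theta(z,H_z)=0.
\end{equation}
Conversely, every such pair defines a Poisson germ. The equivalence class of the germ determines $\Theta$ up to a formal canonical transformation of $P_Z$.
\end{thm}
\begin{proof}
Let $\Pi$ be a Poisson germ. Take $\varphi$ and $\Theta$ from Theorem \ref{thm:split}, and $H$ from Lemma \ref{lm:graph}. Then $\tau_H\circ\varphi$ preserves $J$ and takes $\Pi$ to $\Pi_{\Theta,H}$. In particular $\Pi_{\Theta,H}\in J$. Its weight zero part therefore vanishes, which is the second equation of \eqref{eq:HJ}.

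Conversely, the first equation of \eqref{eq:HJ} shows that $\pi_0+\Theta$ has zero bracket with itself, so the same is true of $\Pi_{\Theta,H}$. The second equation shows that $\Pi_{\Theta,H}\in J$. The quadratic part is $\pi_0$ because $\tau_H$ has identity linear part.

An equivalence $\psi$ from $\Pi_{\Theta,H}$ to $\Pi_{\Theta',H'}$ gives the canonical transformation $\tau_{H'}^{-1}\psi\tau_H$ from $\pi_0+\Theta$ to $\pi_0+\Theta'$. Proposition \ref{prop:unique} now gives the last assertion.
\end{proof}

\begin{example}
If the germ is non-degenerate, then $Z=0$ and $\Theta=0$. The bivector is constant, there are no higher brackets, and $Q$ is, up to sign, the Hamiltonian vector field of $H$. Equation \eqref{eq:HJ} is the classical master equation. This is the formal counterpart of the Darboux form of \cite{BBJ,BG}.
\end{example}

\subsection{When a germ splits}
Recall that a mixed monomial is a non-zero monomial in $(u,z)$ of order at least $3$ containing some $u^a$ and some $z^i$. Whether one exists in a given degree depends only on the graded spaces $U$ and $Z$.

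\begin{thm}\label{thm:criterion}
Fix $W$ and $\pi_0$.
\begin{enumerate}
\item If there is no mixed monomial of degree $n+1$, then every Poisson germ with quadratic part $\pi_0$ splits.
\item Suppose that $\pi_0$ is hyperbolic, and that $H$ is a mixed monomial of degree $n+1$ in a hyperbolic basis. Then $\Pi_{0,H}$ is a Poisson germ that does not split.
\end{enumerate}
\end{thm}
\begin{proof}
(1) In Theorem \ref{thm:main}, we must have $H=H_1(u)+H_2(z)$. So
\[\Pi_{\Theta,H}=\tau_{H_1}(\pi_0)+\tau_{H_2}(\Theta),\]
with the first term in $P_U$ and the second in $P_Z$. Each term has zero bracket with itself. Their weight zero parts add up to zero, involve disjoint variables, and have no constant term. Hence both weight zero parts vanish, and both terms are Poisson germs.

(2) Equation \eqref{eq:HJ} asks that $\sum_iH_{q_i}H_{p_i}=0$. The $i$th term vanishes unless $H=\pm q_i^ap_i^b\,r$, where $a,b\geq1$ and $r$ is a monomial in the other variables. An odd variable occurs at most once in a non-zero monomial. So the degree of $q_i^ap_i^b$ has the parity of $|q_i|+|p_i|=n$. As $H$ has degree $n+1$, the monomial $r$ is odd. The $i$th term is a multiple of $r^2=0$, and $\Pi_{0,H}$ is a Poisson germ.

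Its differential $Q$ kills the $z^i$ and sends each $u^a$ to a partial derivative of $H$ in the variables $u$, up to sign. So $Q$ is non-zero, homogeneous for the order, and satisfies
\begin{equation}\label{eq:Qmixed}
Q(Z)=0,\qquad Q(W)\subset(z).
\end{equation}
These properties are invariant under linear automorphisms of $W$ preserving $Z$.

Suppose that the germ splits. The equivalence induces an automorphism of $A$ whose linear part $\ell$ preserves $\pi_0$, and hence $Z$. This automorphism takes $Q$ to $Q_U+Q_Z$, where $Q_U$ is a vector field in $u$ and $Q_Z$ is a vector field in $z$. Taking terms of lowest order, we see that $\ell Q\ell^{-1}=Q'_U+Q'_Z$ has the same form. The first property in \eqref{eq:Qmixed} forces $Q'_Z=0$. The second forces $Q'_U=0$, since the coefficients of $Q'_U$ depend only on $u$. This contradicts $Q\neq0$.
\end{proof}

\begin{cor}\label{cor:schemes}
Let $X$ be a derived scheme locally of finite presentation with an $n$-shifted Poisson structure, where $n\geq0$, and let $x\in X(k)$. There is an equivalence of Poisson formal neighborhoods
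\[X^\wedge_x\simeq L\times N,\]
where $L$ is a smooth formal disc with a constant symplectic form, and the constant bivector of $N$ vanishes. The Poisson germ $N$ is unique up to equivalence. If $n>0$, then $L$ is a point.
\end{cor}
\begin{proof}
The algebra $A$ lies in degrees at most $0$, so $H=0$ and the germ is equivalent to $\pi_0+\Theta$. By \eqref{eq:HJ}, $\Theta$ is a Poisson germ on $Z$. Coordinates paired by $\pi_0$ have degrees adding up to $n$. So $U$ lies in degree $0$ if $n=0$, and vanishes if $n>0$.

By Proposition \ref{prop:unique}, two choices of $\Theta$ differ by a canonical transformation of $P_Z$. The momenta have positive degree and the coordinates do not. So $(\zeta)$ is the ideal generated by all elements of positive degree, and the transformation preserves it. It is therefore an equivalence.
\end{proof}

\begin{remark}
For a derived Artin $1$-stack, $W$ lies in degrees at most $1$. If $n\geq3$, then $\pi_0=0$ and the splitting is trivial. For $n=0,1,2$, Theorem \ref{thm:criterion} gives germs in this range of degrees that do not split. For $n=0$, take $H=zq^2$ with $|q|=|p|=0$ and $|z|=1$. For $n=1,2$, take $H=qz_1z_2$ with $|q|=n-1$ and $|p|=|z_1|=|z_2|=1$.
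\end{remark}

\subsection{Leaves and transversals}
A leaf should be tangent to the image of $\pi_0$, and a transversal to a complement of that image. In the next definition we require only this, with no compatibility with the brackets. The non-existence statements below thus apply to any stronger definition.

\begin{defn}
Let $f:(A,Q)\to(B,Q_B)$ be a continuous map of augmented dg algebras to another minimal model, and let $f_1:W\to W'$ be its linear part. We call $f$ a \defterm{leaf} if $f_1$ is surjective with kernel $Z$. We call it a \defterm{transversal} if $f_1$ restricts to an isomorphism $Z\to W'$.
\end{defn}

The two factors of a splitting provide a leaf and a transversal.

\begin{thm}\label{thm:examples}
For each $n<0$, there are $n$-shifted Poisson affine derived schemes of finite presentation $X_1,X_2,X_3$, with rational base points, such that:
\begin{enumerate}
\item $X_1$ has no transversal;
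\item $X_2$ has no leaf;
\item $X_3$ has a leaf and a transversal, but does not split.
\end{enumerate}
For $n=-1$, they are quasi-smooth.
\end{thm}
\begin{proof}
By Section \ref{sec:formal}, it suffices to give polynomial germs whose coordinates have degrees at most $0$. In each example $\pi_0$ is hyperbolic, and for $n=-1$ all coordinates have degree $0$ or $-1$.

(1) Take coordinates $q,p,z$ of degrees $n+1,-1,0$. Put $\Theta=0$ and $H=qz^2$. Then \eqref{eq:HJ} holds, and
\[Qp=\pm z^2,\qquad Qq=Qz=0.\]
A transversal would be a map $f$ to $k[\![t]\!]$, with $t$ of degree $0$ and $f(z)\neq0$. For degree reasons $f(p)=0$. Hence $f(z)^2=0$, which is impossible.

(2) Take the following coordinates:
\[
\begin{array}{c|cccc}
\text{coordinates}&q_1,q_2&p_1,p_2&z_1,z_2,z_3&w_{ij}\ (1\leq i\leq j\leq3)\\\hline
\text{degree}&0&n&n+1&-1
\end{array}
\]
The space $Z$ is spanned by the $z_i$ and the $w_{ij}$. Their momenta $\zeta_i$ and $\eta_{ij}$ have degrees $0$ and $n+2$. Put $(s_1,s_2,s_3)=(q_1^2,q_1q_2,q_2^2)$ and
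\[H=\sum_i z_is_i,\qquad\Theta=\sum_{i\leq j}\zeta_i\zeta_j\eta_{ij}.\]
Since $\Theta$ involves only momenta, $\{\Theta,\Theta\}=0$. Since $H$ involves neither $p$ nor $w$, both terms of the second equation in \eqref{eq:HJ} vanish. The differential of $\Pi_{\Theta,H}$ is
\[Qq_a=Qz_i=0,\qquad Qp_a=\pm\sum_i z_i\frac{\partial s_i}{\partial q_a},\qquad Qw_{ij}=\pm s_is_j.\]

Suppose that $f:A\to B$ is a leaf. The images of $q_a$ and $p_a$ are coordinates on $B$, and we denote them by the same letters. The series $f(z_i)$ and $f(w_{ij})$ have order at least $2$. So $Q_Bq_a=0$, and $Q_Bp_a=f(Qp_a)$ has order at least $3$. Let $c_a$ be its cubic part. Consider the part of order $4$ of the equation
\[Q_Bf(w_{ij})=\pm s_is_j.\]
As $Q_B$ raises the order by at least $2$, only the quadratic part of $f(w_{ij})$ contributes. That part has degree $-1$. It is therefore zero if $n\leq-2$, and a linear combination of the $q_bp_a$ if $n=-1$. In both cases, every $s_is_j$ lies in the span of the four elements $q_bc_a$. But the $s_is_j$ span the space of binary quartic forms, which has dimension five. So there is no leaf.

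(3) Take coordinates $q,p,z$ of degrees $0,n,n+1$. Put $\Theta=0$ and $H=zq^2$. Then $Qp=\pm2zq$ and $Qq=Qz=0$. The ideals $(z)$ and $(q,p)$ are stable under $Q$, and the two quotients are a leaf and a transversal. The germ does not split, by Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}
Splitting is not restored by passing to a general point. For $n=-1$, the first example is $\mathbb A^1\times\Spec k[z]/(z^2)$, and its Poisson structure is invariant under translations of $\mathbb A^1$. So it splits at none of its points.
\end{remark}

\end{document}
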